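\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\particle}{\mathcal{P}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sz}{size}

\begin{document}
\title{The size of particles in Stationary Hastings-Levitov}
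\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger, Procaccia and Turner proved that particle sizes in the stationary Hastings-Levitov process SHL$(0)$ are tight. We find the exact asymptotics of their tail. The supremum over $t$ of the probability that a particle arriving at time $t$ has diameter larger than $r$ is
\[
\big(A+O(r^{-c})\big)\,r^{-4/\pi^2}e^{-4r/\pi}
\]
for some constants $A,c>0$. We also show that the shape of the particle converges in law as $t\to\infty$, that the limit has this same tail, and that the dependence of the tail on $t$ is given by an explicit function of $r/t$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The models of Hastings and Levitov \cite{HL} describe a growing planar cluster by a composition of random conformal maps, one for each particle. A new particle is the image of a fixed slit under all the earlier maps, so it is distorted by the cluster on which it lands. How well such a model imitates Diffusion Limited Aggregation (DLA), in which all particles are alike, depends on the amount of this distortion. In the radial HL$(0)$ model the particles grow exponentially with time. Even when the slits are rescaled to compensate, simulations show occasional very large particles, which appear inside fjords and seal them \cite{SL}.

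Berger, Procaccia and Turner \cite{BPT} constructed a translation invariant version of HL$(0)$ in the upper half-plane $\BH$, called SHL$(0)$. It is a process of conformal maps $F_t:\BH\to\BH$ in which unit slits arrive at the points of a Poisson process of intensity $1$. A slit arriving at time $t$ at position $0$ produces the particle
\[
\particle_t=F_{t-}\big((0,i]\big).
\]
Their reason for proposing SHL$(0)$ as an off-lattice stationary DLA is the tightness theorem \cite[Theorem 5.6]{BPT}:
\begin{equation}\label{eq:tight}
\lim_{r\to\infty}\ \sup_{t>0}\ \prob(\diam\particle_t>r)=0 .
\end{equation}
This theorem comes with no rate and no moment bound.

Several other aspects of the model are now understood in more detail. Berger and Procaccia \cite{BP} showed that the fluctuations of $F_t$ are logarithmically correlated, as Silvestri \cite{Sil} had found in the radial small-particle limit. They also bounded the exponential moments and the maximum of the height fluctuations. Extending work of Norris and Turner \cite{NT}, Chen, Li, Procaccia and Zong \cite{CLPZ} proved that the fingers converge to the Brownian web, and Zong \cite{Zong} obtained rates for finitely many fingers. On a cylinder, Chen, Procaccia and Zong \cite{CPZ} and Fu, Sun and Zong \cite{FSZ} found the asymptotics of the expected time at which the last tree is born. We are not aware of earlier work that determines the order of decay in \eqref{eq:tight}.

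In this paper we prove the sharp form of \eqref{eq:tight}. There are constants $A\in(0,\infty)$ and $c>0$ such that, as $r\to\infty$,
\begin{equation}\label{eq:main}
\sup_{t>0}\ \prob(\diam\particle_t>r)=\big(A+O(r^{-c})\big)\,r^{-4/\pi^2}e^{-4r/\pi}.
\end{equation}
Moreover, uniformly over all $t$ with $\pi t/2\ge r+\sqrt r$,
\begin{equation}\label{eq:main2}
\prob(\diam\particle_t>r)=\big(A+O(r^{-c})\big)\Big(1-\frac{r^2}{(\pi t-r)^2}\Big)^{2/\pi^2}r^{-4/\pi^2}e^{-4r/\pi}.
\end{equation}
Here $\pi t/2$ is the typical height of the aggregate at time $t$. By $\diam K$ we mean $\sup_{z,w\in K}|z-w|$. In \cite{BPT} a set is measured instead by the radius $\rad K$ of the smallest disc containing it. We prove both formulas for $2\rad\particle_t$ as well, with the same constant $A$.

\subsection{Overview of results}

In Section \ref{sec:def} we pass to the backward flow, under which the segment $(0,i]$ is moved by independent slit maps. The base of the segment stays on $\BR$ for an exponential time of rate $2$, while the tip rises at speed $\pi/2$. This is the source of the factor $e^{-4r/\pi}$. Following a boundary point until it is lifted off $\BR$ is an idea from \cite[Appendix B]{BPT}, and the same rate governs the birth of new trees in \cite{CPZ,FSZ}.

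Section \ref{sec:exp} contains exponential moment estimates for one and two points. As in \cite{BP} they are obtained from the generator. For two points our test function involves the hyperbolic distance, and it gives exact constants. As a first application, Theorem \ref{thm:limit} shows that the shape of $\particle_t$ converges in law. In Section \ref{sec:shape} we control the whole image of the segment up to logarithmic errors. In Section \ref{sec:split} we refine this, and write the size of a long particle as a sum of independent terms with an error that tends to zero. Formulas \eqref{eq:main2} and \eqref{eq:main} are Theorems \ref{thm:tail} and \ref{thm:sup} of Section \ref{sec:tail}.

Informally, the power of $r$ arises as follows. While the base waits, no slits land near it. This slows the tip by $\frac2\pi\log r$, at a cost of $r^{-8/\pi^2}$. On the other hand, the heights of the two ends each fluctuate with variance $\frac14\log r$, and each end gains a factor $r^{2/\pi^2}$.

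\subsection{Open problems and questions}

\begin{question}
We obtain $A$ as the limit of the quantities \eqref{eq:As}. Does it have a closed form?
\end{question}

\begin{question}
By \eqref{eq:main} and a first moment bound, the largest particle arriving in a space-time square of area $n$ has diameter at most $\frac\pi4\log n-\frac1\pi\log\log n+O(1)$ in probability. Is there a matching lower bound, with a Gumbel limit?
\end{question}

\begin{question}
What is the tail of the arc length of $\particle_t$?
\end{question}

\section{The process and its pinned version}\label{sec:def}

\subsection{The backward flow}

Let $\ph(z)=\sqrt{z^2-1}$ be the slit map of $\BH$ onto $\BH\setminus(0,i]$. Put $\ph_x(z)=x+\ph(z-x)$ and $g(z)=\ph(z)-z$. By Stieltjes inversion,
\begin{equation}\label{eq:nev}
g(z)=\int\frac{\rho(da)}{a-z},\qquad \rho(da)=\frac1\pi\sqrt{1-a^2}\,da\ \text{ on }[-1,1].
\end{equation}
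We call $\Im z$ the \emph{height} of $z$. Integrals in $x$ over unbounded sets are symmetric principal values at infinity. The following estimates are proved in Appendix \ref{app:slit}. Part (i) overlaps with \cite[Lemma 3.3]{BPT}.

\begin{lemma}\label{lem:slit}
Let $z,w\in\BH$ and $y=\Im z$.
\begin{itemize}
\item[(i)] We have $|g(z)|\le 1\wedge|z|^{-1}$ and $|g(z)+\frac1{2z}|\le|z|^{-3}$. Also
\[
\int g(z-x)\,dx=\frac{i\pi}2,\qquad \int|g(z-x)|^2dx\le\frac C{1+y}.
\]
\item[(ii)] Let $\eps(x)=1-y/\Im\ph_x(z)$. For $p\ge4$ and $k\in\{0,1\}$,
\[
\int_{|x|>1}\Big[1-\Big(1-\frac{\eps(x)}{(1+y)^k}\Big)^p\Big]dx\ge\frac{c\sqrt p}{(1+y)^{k+1}}.
\]
\item[(iii)] Let $S=\frac1{\Im z}+\frac1{\Im w}-\frac{4\Im(z+w)}{|z-\bar w|^2}$. If $m=\Im z\wedge\Im w\ge1$, then for $\zeta\in\BC$,
\[
\int\big(\Re\big[\bar\zeta\,(g(z-x)-g(w-x))\big]\big)^2dx=|\zeta|^2\Big(\frac{\pi S}8+O(m^{-3})\Big).
\]
\item[(iv)] Let $\delta=1-|x|>0$. Then $\ph_x$ continues to a holomorphic map of the disc of radius $\delta$ about $0$ into $\BH$, and
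\[
\Im\ph_x(w)\ge c\sqrt\delta\,\min\Big\{1,\frac{\Im w}{|w|\wedge1}\Big\}.
\]
\end{itemize}
\end{lemma}

Let $P$ be a Poisson process of intensity $1$ on $[0,\infty)\times\BR$. We use the following from \cite[Section 2.1, Theorems 3.1 and 4.3, proof of Lemma 5.1]{BPT}. There is an adapted c\`adl\`ag process of conformal maps $Z_t$ from $\BH$ into $\BH$, the \emph{backward flow}, such that
\begin{equation}\label{eq:sde}
\begin{gathered}
Z_t(z)=z+\frac{i\pi t}2+M_t(z),\\
M_t(z)=\int_0^t\!\!\int g(Z_{u-}(z)-x)\,\big(P(du,dx)-du\,dx\big).
\end{gathered}
\end{equation}
An atom $(u,x)$ composes the current map with $\ph_x$ on the left, and heights are nondecreasing in time. For each fixed $t$, the maps $Z_t$ and $F_{t-}$ have the same law. We may therefore take
\[
\particle_t=Z_t(I),\qquad I=(0,i].
\]
The map $z\mapsto g(z-\cdot)\in L^2(\BR)$ is Lipschitz on $\{\Im z\ge y\}$ for every $y>0$. So \eqref{eq:sde} has pathwise unique solutions. The flow commutes with real translations, and after any stopping time it restarts as an independent copy. We write
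\[
\Delta_t(z,w)=M_t(z)-M_t(w).
\]

\subsection{Pinning the base}\label{sec:pin}

We want to view the flow from the base of the segment. For $|x|>1$ the map $\ph_x$ keeps $0$ on the real line, and we set
\[
h_x(w)=\ph_x(w)-\ph_x(0)=w+g(w-x)-g(-x).
\]
Let $P'$ be a Poisson process of intensity $1$, and define
\begin{align*}
X_t&=\int_0^t\!\!\int_{|x|>1}g(-x)\,\big(P'(du,dx)-du\,dx\big),\\
W_t(z)&=z+\int_0^t\!\!\int_{|x|>1}\big[h_x(W_{u-}(z))-W_{u-}(z)\big]\,P'(du,dx).
\end{align*}
Since $h_x(w)-w=O(x^{-2})$ locally uniformly in $w$, the second integral is an absolutely convergent sum of jumps. In compensated form the equation for $W$ has Lipschitz coefficients on $\{\Im z\ge y\}$, so it has a unique solution. We call $W$ the \emph{pinned flow}. We write $W_{s,t}$ for the pinned flow run from time $s$ to time $t$, and
\[
M^\circ_t(z)=W_t(z)+X_t-z-i\pi t/2 .
\]
The process $X$ is a symmetric L\'evy process. The substitution $v=|g(x)|$, that is $|x|=(v+v^{-1})/2$, gives $\ev e^{\theta X_t}=e^{t\psi(\theta)}$ with
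\begin{equation}\label{eq:psi}
\psi(\theta)=\int_0^1(\cosh\theta v-1)(v^{-2}-1)\,dv=\frac{\theta^2}3+O(\theta^4)\quad(\theta\to0).
\end{equation}
We will use the inequality
\begin{equation}\label{eq:cosh}
\cosh v-1\le v^2/2+v^4/14\qquad(|v|\le15/4).
\end{equation}
Since the Taylor coefficients of $\cosh$ are nonnegative, it suffices to check it at the endpoint. It implies that $\psi(\theta)\le\frac25\theta^2$ for $|\theta|\le2$.

Let $(\tau,U)$ be the first atom of $P'$ with $|U|\le1$. Then $\tau$ is exponential of rate $2$, $U$ is uniform on $[-1,1]$, and $\tau$, $U$ and $(W,X)$ are independent. Let $P$ be the image of $P'$ under $(u,x)\mapsto(u,x+X_{(u\wedge\tau)-})$. The shift is predictable, so $P$ has compensator $du\,dx$ and is a Poisson process \cite[Theorem II.4.8]{JS}. Let $Z$ be driven by this $P$. Subtracting $X$ from \eqref{eq:sde} and using uniqueness, we get
\begin{equation}\label{eq:dec}
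Z_t=X_t+W_t\quad(t<\tau),\qquad Z_{\tau+u}=X_\tau+Z'_u\circ\ph_U\circ W_\tau\quad(u\ge0).
\end{equation}
Here $Z'$ is the backward flow driven by $P'$ after time $\tau$, which is independent of the past. The event $\{\tau>t\}$ has positive probability and is independent of $(W,X)$. Hence \eqref{eq:dec} also shows that the maps $W_t$ are conformal.

Put $\vartheta(w)=\log(|w|/\Im w)\ge0$. This function vanishes exactly on the imaginary axis. The next lemma is proved in Appendix \ref{app:pin}. Its first part is a case of Julia's lemma.

\begin{lemma}\label{lem:pin}
Let $w\in\BH$ and $|x|>1$.
\begin{itemize}
\item[(i)] $|h_x(w)|^2/\Im h_x(w)\le\ph'(|x|)\,|w|^2/\Im w$.
\item[(ii)] If $|w|\le1/8$ then $|h_x(w)|\ge|w|$. If also $|x|\ge2$, then $|h_x(w)|\ge(1+cx^{-2})|w|$.
\item[(iii)] If $|w|\le1/8$, then $\eta(x,w)=(\vartheta(h_x(w))-\vartheta(w))^+$ satisfies $\eta\le C$ and $\int_{|x|>1}\eta(x,w)\,dx\le C|w|^{1/2}$.
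\end{itemize}
\end{lemma}

Let $\Lambda_t$ be the product of the numbers $\ph'(|x|)\ge1$ over the atoms of $P'$ up to time $t$ with $|x|>1$. Since $\int_1^\infty(\ph'(x)-1)dx=1$, part (i) gives
\begin{equation}\label{eq:julia}
\ev\Lambda_t=e^{2t},\qquad |W_{s,u}(iy)|\le\Lambda_t\,y\quad(0\le s\le u\le t,\ y>0).
\end{equation}
So $W_t$ is continuous on $\bar I=[0,i]$ if we set $W_t(0)=0$, and
\[
\Gamma_t=\ph_U(W_t(\bar I))
\]
is a compact curve in $\BH$. By \eqref{eq:dec}, on $\{\tau<T\}$ the closure of $\particle_T$ is a translate of $Z'_{T-\tau}(\Gamma_\tau)$.

\subsection{Conventions}

Let $V>0$ be a smooth function of time and of finitely many points moved by the backward flow. Let $j(x)$ be the change in $\log V$ caused by an atom at $x$, and define
\[
\CA V=\partial_t\log V+\int\big(e^{j(x)}-1\big)\,dx .
\]
For functions of $X$ and of points moved by the pinned flow, we use the same definition with the integral restricted to $|x|>1$. By It\^o's formula and Lemma \ref{lem:slit}(i), $V_t-\int_0^tV_u\,\CA V_u\,du$ is a local martingale. In particular, $V$ is a supermartingale for as long as $\CA V\le0$.

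Holomorphic maps do not increase hyperbolic distance, and we use this without comment. We also use the following consequence of subharmonicity. If $f$ is a random holomorphic function, then
\begin{equation}\label{eq:sub}
\ev\sup_Be^{\Re f}\le C\sup_{B'}\ev e^{\Re f},\qquad \ev\sup_Be^{|f|}\le C\sup_{B'}\ev e^{|f|}.
\end{equation}
Here $B\subset B'$ are either concentric Euclidean discs with radii in ratio $1:2$, or concentric hyperbolic discs of radii $3$ and $4$.

Throughout, $r$ is a large parameter and $L=(\log r)^2$. The constants $c,C>0$ may change from line to line. All bounds are uniform over the stated ranges of times and starting points.

\begin{definition}
A quantity is \emph{negligible} if it is $O(r^{-k})$ for every $k$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. For $a>0$, a real random variable $\xi$, which may depend on $r$, is \emph{$a$-tame} if $\ev e^{a\xi}\le r^C$ for some $C$ and all large $r$. A variable $\xi$ is \emph{tame} if $|\xi|$ is $a$-tame for every $a$.
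\end{definition}

A tame variable has modulus at most $L$ w.o.p. A maximum of polynomially many uniformly tame variables is tame. By H\"older's inequality, the sum of an $a$-tame variable and a tame variable is $a'$-tame for every $a'\in(0,a)$. For the same reason, if $\xi$ is $a$-tame and $\prob(E)$ is negligible, then $\ev[e^{a'\xi};E]$ is negligible. As a first example,
\begin{equation}\label{eq:X}
\sup_{u,v\le r}\frac{|X_u-X_v|}{\sqrt{1+|u-v|}}\quad\text{is tame.}
\end{equation}
For integer times this follows from $n\psi(a/\sqrt n)\le\psi(a)$, and within unit intervals it follows from Doob's inequality.

\section{Exponential moments}\label{sec:exp}

We begin with a single point. The test function uses the fact that heights can only increase.

\begin{lemma}\label{lem:one}
Let $y=\Im z$ and $Y_u=\Im Z_u(z)$. For every $a>0$ there is $C$ such that for all $t\ge0$,
\[
\ev\exp\Big(a\sup_{u\le t}|M_u(z)|+a\int_0^t\frac{du}{1+Y_u}\Big)\le C\Big(1+\frac{1+t}y\Big)^C .
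\]
The same holds with $M^\circ$ and $W$ in place of $M$ and $Z$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\BC$ and $b\ge0$, and let
\[
V_u=\exp\Big(\Re[\bar\zeta M_u(z)]+b\int_0^u\frac{dv}{1+Y_v}\Big)\Big(\frac y{Y_u}\Big)^p .
\]
An atom at $x$ multiplies $V$ by $e^{\ell(x)}(1-\eps(x))^p$. Here $\ell(x)=\Re[\bar\zeta g(Z_u(z)-x)]$, and $\eps$ is as in Lemma \ref{lem:slit}(ii) for the current point. Hence
\begin{align*}
\CA V&=\frac b{1+Y_u}+\int(e^\ell-1-\ell)\,dx-\int e^\ell\big(1-(1-\eps)^p\big)dx\\
&\le\frac{b+C_\zeta-ce^{-|\zeta|}\sqrt p}{1+Y_u}.
\end{align*}
In the pinned case the integrals are over $|x|>1$, and there is an extra term $-\int_{-1}^1\ell\,dx\le C_\zeta/(1+Y_u)$. In both cases $V$ is a supermartingale for large $p$. The maximal inequality gives $\ev\sup_uV_u^{1/2}\le2$. By Cauchy--Schwarz,
\[
\ev\sup_{u\le t}\big[V_u\,(Y_u/y)^p\big]^{1/4}\le\big(2\,\ev(Y_t/y)^{p/2}\big)^{1/2}.
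\]
The process $Y$ increases by jumps of size at most $1$, at mean rate at most $\pi/2$. Therefore $\ev\exp((Y_t-y)/(1+t))\le e^\pi$, and the right side is at most $C(1+(1+t)/y)^{C}$. To finish, take $b=0$ with $\zeta$ along each of the four half-axes, then take $\zeta=0$, and combine the bounds by H\"older's inequality.
\end{proof}

For two points we use
\[
J(z,w)=\frac{|z-\bar w|^2}{4\Im z\Im w}=1+\frac{|z-w|^2}{4\Im z\Im w}.
\]
This is an increasing function of the hyperbolic distance, so $J_t=J(Z_t(z),Z_t(w))$ is nonincreasing in $t$. Put $\omega(z,w)=(1+1/\Im z)(1+1/\Im w)$.

\begin{lemma}\label{lem:two}
Let $\zeta\in\BC$ and $\beta=|\zeta|^2/8$. There is $p$, depending only on $|\zeta|$, such that for all $t\ge0$ and $z,w\in\BH$,
\begin{equation}\label{eq:twoup}
\ev\big[e^{\Re[\bar\zeta\Delta_t(z,w)]}J_t^\beta\big]\le J_0^\beta\,\omega(z,w)^{p}.
\end{equation}
If $\Im z,\Im w\ge1$, then the left side is also at least $J_0^\beta\,\omega(z,w)^{-p}$.
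\end{lemma}

\begin{proof}
Let $V(z,w)=e^{\Re[\bar\zeta(z-w)]}J(z,w)^\beta$ and $V^\pm=V\omega^{\pm p}$. Write $m=\Im z\wedge\Im w$, and
\[
\ell(x)=\Re[\bar\zeta(g(z-x)-g(w-x))],\qquad G(x)=|g(z-x)|+|g(w-x)|.
\]
Note that $\int\ell\,dx=0$. An atom at $x$ multiplies $\omega^p$ by a factor $\varpi(x)\le1$. By Lemma \ref{lem:slit}(ii) with $k=1$, applied to the lower of the two points,
\begin{equation}\label{eq:gain}
\int(1-\varpi)\,dx\ge c\sqrt p\,(1+m)^{-2}.
\end{equation}

Suppose that $m\ge1$. Let $k(x)$ be the differential of $\log J$ at $(z,w)$, applied to the vector $(g(z-x),g(w-x))$. At heights at least $m$, the first and second derivatives of $\log J$ are $O(m^{-1})$ and $O(m^{-2})$ respectively. Also $G\le2/m$. So the jump $j$ of $\log V$ is bounded, and
\[
e^j-1=\ell+\beta k+\ell^2/2+O(G^2/m).
\]
The integral $\int k\,dx$ is the derivative of $\log J$ in the direction $(i\pi/2,i\pi/2)$, which equals $-\pi S/2$. By Lemma \ref{lem:slit}(iii), $\int\ell^2/2\,dx=\beta\pi S/2+O(m^{-3})$. The main terms cancel, and so $|\CA V|\le Cm^{-2}$. Together with \eqref{eq:gain}, this gives $\CA V^+\le0\le\CA V^-$ for large $p$.

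If $m<1$, we use only that $J$ does not increase. This gives
\[
\CA V^+\le\int(e^\ell\varpi-1)\,dx\le C-c\int(1-\varpi)\,dx\le0
\]
for large $p$. Thus $V^+$ is a supermartingale from every starting point, which proves \eqref{eq:twoup}.

When $m\ge1$, the process $V^-$ is a local submartingale. Its values at bounded stopping times are bounded in $L^2$, by $J_t\le J_0$ and the supermartingale for $2\zeta$. So it is a submartingale, and the lower bound follows.
\end{proof}

\begin{theorem}\label{thm:limit}
Almost surely, $Z_t-Z_t(i)$ converges locally uniformly on $\BH$ to a conformal map $Z_\infty$, and the convergence is uniform on $I$. In particular, the particle $\particle_t$, translated so that its tip is at $0$, converges in law to the bounded nondegenerate arc $\particle_\infty=Z_\infty(I)$.
\end{theorem}

\begin{proof}
By \eqref{eq:twoup} and $J_t\ge1$, the martingale $\Delta_t(z,i)$ is bounded in $L^2$, locally uniformly in $z$. It therefore converges almost surely in the Bergman space of any relatively compact disc, and hence locally uniformly. The limit $Z_\infty$ is conformal or constant. By \eqref{eq:twoup}, the variables $Z_\infty(2iy)-Z_\infty(iy)-iy$, $y\ge1$, are tight. So $Z_\infty$ is almost surely not constant. Uniform convergence on $I$ follows by applying the above to $Z'$ on the compact set $\Gamma_\tau$ and using \eqref{eq:dec}.
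\end{proof}

We put $\Delta_\infty=\lim_t\Delta_t$. Heights tend to infinity by Lemma \ref{lem:one}, so $J_t\to J_\infty=1$. By uniform integrability, Lemma \ref{lem:two} holds for $t=\infty$ as well.

The exponent $p$ in \eqref{eq:twoup} is too large for points near $\BR$. The base is lifted to height $\sqrt{1-U^2}$, which has negative moments only of order less than $2$. We therefore need the following refinement.

\begin{lemma}\label{lem:low}
There are $p\in(0,2)$, $y_0\ge1$ and $C$ with the following property. Suppose that $|\zeta|=5/2$, or that $|\zeta|=15/4$ and $\Im\zeta\le0$. Then for all $w\in\BH$ and $t\in[0,\infty]$,
\[
\ev e^{\Re[\bar\zeta\Delta_t(iy_0,w)]}\le C(1+|w|)^4\big(1+(\Im w)^{-p}\big).
\]
\end{lemma}

\begin{proof}
Write $\zeta=\theta+i\mu$, and note that $\beta=|\zeta|^2/8<1.8$. For $p\in[1.8,2]$ let
\[
V(z,w)=e^{\Re[\bar\zeta(z-w)]}J(z,w)^\beta(\Im w)^{\beta-p}.
\]
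Split the jump of $\log V$ as $j_1+j_2$, where
\[
j_1(x)=-\Re[\bar\zeta g(w-x)]-p\log\Big(1+\frac{\Im g(w-x)}{\Im w}\Big)
\]
and $j_2$ is the jump of $\Re[\bar\zeta z]+\beta\log(|z-\bar w|^2/\Im z)$. As $\Im z\to\infty$, uniformly in $w$, we have $j_2\to0$ in $L^2\cap L^\infty$ and $\int j_2\,dx\to\pi\mu/2$. By \eqref{eq:nev}, $|e^{j_1}-1|\le C/(1+|x-\Re w|)$. Hence
\[
\CA V=\int\big(e^{j_1}-1+\Re[\bar\zeta g(w-x)]\big)\,dx+o(1).
\]
By translation we may take $\Re w=0$ in this integral, and the integrand is then $O((1+x^2)^{-1})$. As $\Im w\to0$, the quantity $1+\Im g(w-x)/\Im w$ tends to $\infty$ for $|x|<1$, and to $\ph'(|x|)=(1-x^{-2})^{-1/2}$ for $|x|>1$. So as $\Im z\to\infty$ and $\Im w\to0$, uniformly in $\zeta$ and in the real parts,
\[
\CA V\to\chi_p(\zeta):=\int_{|x|>1}\Big(\cosh(\theta g(x))\,(1-x^{-2})^{p/2}-1\Big)dx-2+\frac{\pi\mu}2 .
\]
With $v=|g(x)|$ we have $1-x^{-2}\le(1-v^2)^2$. Using \eqref{eq:cosh},
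\begin{align*}
\chi_2(\zeta)+4-\frac{\pi\mu}2&\le\int_0^1(\cosh\theta v-1)\frac{(1-v^2)^3}{v^2}\,dv\\
&\le\frac{8\theta^2}{35}+\frac{8\theta^4}{2205}\le0.28\,\theta^2 .
\end{align*}
If $|\zeta|=15/4$ and $\mu\le0$, this gives $\chi_2\le3.9375-4<0$. If $|\zeta|=5/2$, then $0.28(\frac{25}4-\mu^2)+\frac{\pi\mu}2$ is increasing for $\mu\le\frac52$, so $\chi_2\le\frac{5\pi}4-4<0$. By continuity we can fix $p\in[1.8,2)$ and $y_0\ge1$ such that $\CA V\le0$ whenever $\Im z\ge y_0$ and $\Im w\le1/y_0$.

Start the flow from $(iy_0,w)$. Since $\beta\le p<2$, the claim follows from \eqref{eq:twoup} if $\Im w\ge1/y_0$. Otherwise, let $\tau_0$ be the first time at which $\Im Z_u(w)\ge1/y_0$. At that time the height is at most $2$. On $\{\tau_0\le t\}$ apply \eqref{eq:twoup} at time $\tau_0$, and on $\{\tau_0>t\}$ use $J\ge1$ and $\beta\le p$. We obtain
\[
\ev e^{\Re[\bar\zeta(Z_t(iy_0)-Z_t(w))]}\le C\,\ev V_{t\wedge\tau_0}\le CV_0 ,
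\]
which gives the claim for finite $t$. The case $t=\infty$ follows from Fatou's lemma.
\end{proof}

Finally, we record that high points move almost rigidly, and that over short times they move almost deterministically.

\begin{corollary}\label{cor:high}
Let $y=\Im z\ge2$, and let $B$ be the disc of radius $y/4$ about $z$. The following variables are tame:
\begin{itemize}
\item[(i)] $\displaystyle\sup_{w\in B}\frac{y\,|M^\circ_t(w)-M^\circ_t(z)|}{|w-z|}$ for $t\le r$, and $\displaystyle\sup_{w\in B}\frac{y\,|\Delta_t(w,z)|}{|w-z|}$ for $t\in[0,\infty]$;
\item[(ii)] $\displaystyle\sqrt{\frac y{1+t}}\ \sup_{w\in B}\big(|M_t(w)|+|M_t^\circ(w)|\big)$ for $1+t\le y$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:one} and \ref{lem:two} and by \eqref{eq:sub}, the variables $\sup_B|M^\circ_t|$ and $\sup_B|\Delta_t(\cdot,z)|$ are tame. The Schwarz lemma now gives (i).

For (ii), let $|\zeta|=a\sqrt{y/(1+t)}$. At heights at least $y/2$ we have $|\zeta g|\le2a$. So
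\[
\CA e^{\Re[\bar\zeta M]}\le C_a(|\zeta|^2+|\zeta|)/y\le C_a/(1+t),
\]
and likewise for $M^\circ$. The corresponding expectations at time $t$ are thus bounded. Take four directions for $\zeta$ and apply \eqref{eq:sub}.
\end{proof}

\section{The shape of a stretched particle}\label{sec:shape}

From now on $\sz K$ denotes either $\diam K$ or $2\rad K$. By Jung's theorem,
\[
\diam K\le2\rad K\le\tfrac2{\sqrt3}\diam K .
\]
We study the particle conditionally on $\tau=t$. Accordingly, we now take $(W,X)$, $U$ and $Z'$ to be independent, and we denote by $M'$ and $\Delta'$ the quantities associated with $Z'$. By \eqref{eq:dec}, for $t_0<T\le\infty$,
\begin{equation}\label{eq:mix}
\prob(\sz\particle_T>r)=\int_0^{t_0}2e^{-2t}\,\prob\big(\sz Z'_{T-t}(\Gamma_t)>r\big)\,dt+O(e^{-2t_0}).
\end{equation}

The first lemma says that a point of $I$ is unlikely to leave the neighbourhood of the base at a shallow angle. For $z\in I$ let $\sigma(z)=\inf\{u:|W_u(z)|\ge1/8\}$.

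\begin{lemma}\label{lem:angle}
For every $p>0$,
\[
\sup_{z\in I}\ \sup_{t\ge0}\ \ev\exp\big(p\,\vartheta(W_{t\wedge\sigma(z)}(z))\big)<\infty .
\]
\end{lemma}

\begin{proof}
Let $V(w)=\exp(p\vartheta(w)-K|w|^{1/2})$ with $K\ge4$, and suppose that $|w|\le1/8$. By Lemma \ref{lem:pin}(ii), the quantity $b(x)=K(|h_x(w)|^{1/2}-|w|^{1/2})$ is nonnegative, and $b(x)\ge c|w|^{1/2}$ for $\sqrt K\le|x|\le2\sqrt K$. By Lemma \ref{lem:pin}(iii),
\[
\CA V\le\int_{|x|>1}\big[(e^{p\eta}-1)-(1-e^{-b})\big]dx\le(C_p-c\sqrt K)\,|w|^{1/2}.
\]
So for large $K$, the process $V(W_{t\wedge\sigma(z)}(z))$ is a supermartingale with initial value at most $1$. Since $|W_{t\wedge\sigma(z)}(z)|\le3$, the lemma follows.
\end{proof}

The next result shows that $W_t(\bar I)$ stays close to the graph of the process $X$.

\begin{proposition}\label{prop:shape}
Let $t\le r$. There are a tame variable $\xi$ and random times $\sigma_y\in[0,t]$, $y\in[0,1]$, with $\sigma_1=0$ and $\sigma_0=t$, such that for all $y\in[0,1]$ and $u\le t$,
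\[
\Big|W_u(iy)-\Big(X_{u\wedge\sigma_y}-X_u+\frac{i\pi}2(u-\sigma_y)^+\Big)\Big|\le\xi .
\]
\end{proposition}

\begin{proof}
Let $y_k=e^{-k/r}$. Let $\xi_k$ be the supremum over $u\le t$ of the left side, for $y=y_k$ and with $t\wedge\sigma(iy_k)$ in place of $\sigma_y$. Up to time $\sigma(iy_k)$ the point has modulus at most $3$. If $\sigma(iy_k)\le t$, its height at that time is at least $e^{-\vartheta}/8$. Applying Lemma \ref{lem:one} from that time on, and then Lemma \ref{lem:angle}, we see that $\xi_k$ is tame, uniformly in $k$.

Let $n=\lceil r\log\Lambda_t\rceil$. By \eqref{eq:julia}, $\prob(n\ge k)\le e^{2r-(k-1)/r}$. Hence
\[
\ev\max_{k\le n}e^{a\xi_k}\le\sum_{k\ge0}\prob(n\ge k)^{1/2}\big(\ev e^{2a\xi_k}\big)^{1/2}\le r^{C},
\]
so $\max_{k\le n}\xi_k$ is tame. For $y\in(y_{k+1},y_k]$ with $k\le n$, set $\sigma_y=t\wedge\sigma(iy_k)$. The points $W_u(iy)$ and $W_u(iy_k)$ are within hyperbolic distance $1/r$. Their Euclidean distance is therefore at most $C\Im W_u(iy_k)/r\le C(1+\xi_k)$. For the remaining $y$, set $\sigma_y=t$ and note that $|W_u(iy)|\le1$ by \eqref{eq:julia}.
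\end{proof}

We now bound the distortion that occurs after the base is lifted. Let
\[
\lambda=4/\pi=1.273\ldots
\]
What matters in the next statement is that the constant $1.28$ is larger than $\lambda$.

\begin{proposition}\label{prop:crude}
Let $t\le r$ and $u\in[0,\infty]$, and put $\Xi=\sup_{z,w\in\Gamma_t}|\Delta'_u(z,w)|$. Then the variables
\[
\Xi,\qquad \sz Z'_u(\Gamma_t)-\frac{\pi t}2,\qquad\text{and, if }u\le r,\quad\sup_{\Gamma_t}|M'_u|
\]
are $1.28$-tame. In particular, each of them is at most $L$ w.o.p.
\end{proposition}

\begin{proof}
Let $\delta=1-|U|$ and $n=\lceil\log(2\Lambda_t/\delta)\rceil$, and put $z_k=\ph_U(W_t(ie^{-k}))$. The hyperbolic discs of radius $3$ about $z_0,\dots,z_n$ cover $\Gamma_t$. This is clear for the images of the points $iy$ with $y\ge e^{-n}$. For $y\le e^{-n}$ we have $|W_t(iy)|\le\delta/2$. By Lemma \ref{lem:slit}(iv), the images of these points lie within hyperbolic distance $\log3$ of $\ph_U(0)$, and hence within $2\log3$ of $z_n$.

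Let $\alpha_k=\exp\vartheta(W_{t\wedge\sigma(ie^{-k})}(ie^{-k}))$. The point $w=W_t(ie^{-k})$ satisfies $\Im w\ge(|w|\wedge1)/(8\alpha_k)$, because heights do not decrease. So by Lemma \ref{lem:slit}(iv),
\[
\Im z_k\ge c\sqrt\delta/\alpha_k .
\]

Let $|\zeta|=3/2$ and $\Im\zeta\ge0$. With $y_0$ as in Lemma \ref{lem:low},
\[
\sup_{z,w\in\Gamma_t}\Re[\bar\zeta\Delta'_u(z,w)]=\sup_{z\in\Gamma_t}\Re[-\bar\zeta\Delta'_u(iy_0,z)]+\sup_{w\in\Gamma_t}\Re[\bar\zeta\Delta'_u(iy_0,w)].
\]
Exponentiate, and apply H\"older's inequality with exponents $5/2$ and $5/3$. Each of the two factors is then controlled by \eqref{eq:sub} and Lemma \ref{lem:low}. Since $\Delta'_u$ is antisymmetric, $1.49\,\Xi$ is at most the maximum of the left side over a fixed finite set of such $\zeta$. Thus
\begin{align*}
\ev\big[e^{1.49\,\Xi}\mid W,X,U\big]&\le C\sum_{k\le n}(1+|z_k|)^4\big(1+(\Im z_k)^{-p}\big)\\
&\le C\big(1+\sup_I|W_t|\big)^4(n+1)^2\delta^{-p/2}\sum_{k\ge0}\frac{\alpha_k^2}{(k+1)^2}.
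\end{align*}
The variable $\delta$ is uniform on $[0,1]$, and $p<2$. So the average of $(n+1)^2\delta^{-p/2}$ over $U$ is at most $C(1+\log\Lambda_t)^2$. By Proposition \ref{prop:shape}, \eqref{eq:X}, \eqref{eq:julia} and Lemma \ref{lem:angle}, every moment of each remaining factor is bounded by a power of $r$. Therefore
\begin{equation}\label{eq:Xi}
\ev\big[e^{1.49\,\Xi}\mid W,X\big]\le e^{\xi'}\quad\text{for a tame variable }\xi'.
\end{equation}
This proves the claim for $\Xi$. The claim for $\sup_{\Gamma_t}|M'_u|\le\Xi+|M_u'(z_0)|$ follows from Lemma \ref{lem:one}, since $\Im z_0\ge1$.

It remains to bound the size. Let $D$ be the maximum of $X_j-X_k$ over integers $j,k\in[0,t]$. By Proposition \ref{prop:shape} and \eqref{eq:X}, the curve $\Gamma_t$ lies within a tame distance of a rectangle with sides $D$ and $\pi t/2$. Hence, for a tame variable $\xi''$ that depends only on $(W,X)$,
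\[
\sz Z'_u(\Gamma_t)\le2\rad\Gamma_t+\tfrac2{\sqrt3}\Xi\le|D+i\pi t/2|+\xi''+\tfrac2{\sqrt3}\Xi .
\]
With $a=3/2$ we have $\sqrt{a^2-\theta^2}-a\le-\theta^2/3$, and so
\begin{align*}
a\Big(\Big|D+\frac{i\pi t}2\Big|-\frac{\pi t}2\Big)&=\max_{0\le\theta\le a}\Big(\theta D+\frac{\pi t}2\big(\sqrt{a^2-\theta^2}-a\big)\Big)\\
&\le\max_{0\le\theta\le a}\Big(\theta D-\frac{\theta^2t}2\Big).
\end{align*}
Rounding $\theta$ up to a multiple of $1/r$ costs at most a constant. For $\theta\in[0,2]$ we have $\ev e^{\theta D}\le(r+1)^2e^{2\theta^2t/5}$. So $|D+i\pi t/2|-\pi t/2$ is $\frac32$-tame. Since $1.28\cdot\frac2{\sqrt3}<1.49$, the claim follows by conditioning on $(W,X)$ and using \eqref{eq:Xi}.
\end{proof}

The last lemma of this section says that the lower part of the curve depends essentially only on the most recent atoms.

\begin{lemma}\label{lem:forget}
Let $r^{1/8}\le s\le t\le r$, and put $\Gamma^*=\ph_U(W_{t-s,t}(\bar I))$. Then w.o.p.\ every point of $\Gamma_t$ or $\Gamma^*$ of height at most $s$ is within hyperbolic distance $r^{-2}$ of the other curve.
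\end{lemma}

\begin{proof}
Let $\eps=e^{-\sqrt s}$, which is negligible. Let $I'=\{iy:e^{-7r}\le y\le1\}$ and $\gamma=W_{t-s}(I')$. Fix an $r^{-3}$-net $\mathcal N$ of $I'$ in the hyperbolic metric, with $O(r^4)$ points. We claim that the following hold w.o.p.
\begin{itemize}
\item[(a)] $\Lambda_t\le e^{3r}$ and $1-|U|\ge e^{-r/2}$.
\item[(b)] Every $w\in\gamma$ with $\Im w\le\eps$ is within hyperbolic distance $Cr^{-3}$ of $i\Im w$.
\item[(c)] Every $w\in\gamma\cup I'$ with $\Im w\ge\eps$ satisfies $\Im W_{t-s,t}(w)>s$.
\end{itemize}

Claim (a) is immediate from \eqref{eq:julia}.

For (b), Lemma \ref{lem:angle} shows that w.o.p.\ $\exp\vartheta(W_{(t-s)\wedge\sigma(z)}(z))\le r$ for all $z\in\mathcal N$. Suppose that this holds, and that $z\in\mathcal N$ has $\Im W_{t-s}(z)\le2\eps$. Then $\sigma(z)>t-s$, since otherwise the height would be at least $1/(8r)$. By Lemma \ref{lem:pin}(ii), it follows that $|W_u(z)|\le2r\eps$ for all $u\le t-s$. Consider the sum of the positive jumps of $\vartheta(W_u(z))$, $u\le r$, that are made from points of modulus at most $2r\eps$. By Lemma \ref{lem:pin}(iii), its mean is at most $Cr(r\eps)^{1/2}$, which is negligible. So w.o.p.\ $\vartheta(W_{t-s}(z))\le r^{-6}$ for all such $z$. The hyperbolic distance from $w$ to $i\Im w$ is at most $(e^{2\vartheta(w)}-1)^{1/2}$. Comparing each point of $\gamma$ with the image of the nearest net point gives (b).

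For (c), let $\Im w\ge\eps/2$. Lemma \ref{lem:one} and $\pi/2>3/2$ give
\[
\prob\big(\Im W_{t-s,t}(w)\le3s/2\big)\le C(s/\eps)^Ce^{-cs},
\]
which is negligible. Condition on the past at time $t-s$, apply this bound to the points of $\mathcal N\cup W_{t-s}(\mathcal N)$ of height at least $\eps/2$, and again compare with the nearest net point.

Now assume (a)--(c). By (a), \eqref{eq:julia} and Lemma \ref{lem:slit}(iv), the points of either curve with parameter $y\le e^{-4r}$ are within hyperbolic distance $Ce^{-r/2}$ of the common point $\ph_U(0)$. Write $f=\ph_U\circ W_{t-s,t}$. By (c), any other point of $\Gamma_t$ of height at most $s$ is $f(w)$ for some $w\in\gamma$ with $\Im w<\eps$. By (b), it is within $Cr^{-3}$ of $f(i\Im w)\in\Gamma^*$.

Similarly, any other point of $\Gamma^*$ of height at most $s$ is $f(iy)$ with $e^{-4r}<y<\eps$. One end of $\gamma$ has height at most $e^{-4r}$, and the other has height at least $1$. So $y=\Im w$ for some $w\in\gamma$, and (b) applies again.
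\end{proof}

\section{Splitting the size into independent terms}\label{sec:split}

In this section the parameters $T\le\infty$, $s$ and $t$ satisfy
\begin{equation}\label{eq:range}
\pi T/2\ge r+\sqrt r,\qquad r^{1/8}\le s\le r^{1/4},\qquad |t-2r/\pi|\le L .
\end{equation}
Put
\[
H=\frac{\pi s}2,\qquad t_1=\frac{2r}\pi-2s,\qquad v=T-\frac{2r}\pi-s,\qquad\kappa(T,r)=1-\frac{r^2}{(\pi T-r)^2},
\]
with $\kappa(\infty,r)=1$. Let $\hat X=X_{t_1}-X_s$, and let
\[
\hat M(z)=W_{s,t_1}(z)+\hat X-z-i\pi(t_1-s)/2 .
\]
Let $Z''$ be the flow $Z'$ restarted at time $s$, and define $\Delta''$ accordingly.

The horizontal displacement $\hat X$ adds about $\hat X^2/(2r)$ to the size of the particle. We replace this term by a version that has exponential moments. Let $\nu$ be the centred Gaussian law of variance $\lambda/r$, restricted (without normalization) to $|\theta|\le r^{-2/5}$. Let $\Omega(x)=\int e^{\theta x}\nu(d\theta)$. Completing the square gives
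\begin{equation}\label{eq:Omega}
\lambda^{-1}\log\Omega(x)=\frac{x^2}{2r}+O(r^{-1})\qquad(|x|\le L\sqrt r).
\end{equation}
With $\Gamma^*$ as in Lemma \ref{lem:forget}, define
\begin{align*}
R_1&=\max_{\bar I}\Im W_s-H, & R_2&=\Im\hat M(iH)+\lambda^{-1}\log\Omega(\hat X),\\
R_3&=H-\min_{\Gamma^*}\Im Z'_s, & R_4&=\Im\Delta''_v(ir,iH),
\end{align*}
and $R=R_1+R_2+R_3+R_4$. Since $t-s>t_1$, these four variables depend on disjoint parts of the randomness, and so they are independent. Their laws do not depend on $t$. Moreover, \emph{the laws of $R_1$ and $R_3$ depend only on $s$}.

\begin{proposition}\label{prop:split}
Under \eqref{eq:range}, w.o.p.
\[
\sz Z'_{T-t}(\Gamma_t)=\frac{\pi t}2+R+O(r^{-c}).
\]
\end{proposition}

\begin{proof}
All the statements below hold w.o.p. For $y\in[0,1]$ let
\[
f(y)=Z'_{T-t}(\ph_U(W_t(iy))),\qquad q(y)=Z'_s(\ph_U(W_t(iy))).
\]
By Propositions \ref{prop:shape} and \ref{prop:crude}, there is a random $f_0\in\BC$ such that for all $y$,
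\begin{equation}\label{eq:fq}
\begin{aligned}
f(y)&=f_0+X_{\sigma_y}-\tfrac{i\pi}2\sigma_y+O(L),\\
q(y)&=iH+X_{\sigma_y}-X_t+\tfrac{i\pi}2(t-\sigma_y)+O(L).
\end{aligned}
\end{equation}
By \eqref{eq:X}, we also have $|X_u-X_{u'}|\le L\sqrt{1+|u-u'|}$ for all $u,u'\le r$. Call $y$ a \emph{top} parameter if $\sigma_y\le L^2$, and a \emph{bottom} parameter if $\sigma_y\ge t-L^2$.

\smallskip\noindent\emph{Step 1: reduction to the vertical extent.}
Let $f^+=f(y^+)$ and $f^-=f(y^-)$ be a highest and a lowest point of the curve $f$. Since $\sigma_1=0$ and $\sigma_0=t$, \eqref{eq:fq} gives $\sigma_{y^+}=O(L)$ and $\sigma_{y^-}=t-O(L)$. So $y^+$ is top, $y^-$ is bottom, and
\begin{equation}\label{eq:ends}
\Im(f^+-f^-)=r+O(L),\qquad\Re(f^+-f^-)=-\hat X+O(L\sqrt s).
\end{equation}
Suppose that $\sigma_y\le t/2$, and let $d=\Im(f^+-f(y))\ge0$. By \eqref{eq:fq},
\begin{gather*}
|\Re(f(y)-f^+)|\le CL\sqrt{L+d},\\
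|\Re(f(y)-f^-)|\le CL\sqrt r,\qquad\Im(f(y)-f^-)\ge r/3 .
\end{gather*}
Therefore
\begin{align*}
\Big|f(y)-\frac{f^++f^-}2\Big|^2-\frac{|f^+-f^-|^2}4&=\Re\big[(f(y)-f^+)\overline{(f(y)-f^-)}\big]\\
&\le CL^2\sqrt{r(L+d)}-\frac{rd}3\le CL^3\sqrt r .
\end{align*}
The case $\sigma_y\ge t/2$ is symmetric. So the curve lies in a disc of diameter $|f^+-f^-|+O(L^3/\sqrt r)$. Expanding $|f^+-f^-|$ with \eqref{eq:ends} and using \eqref{eq:Omega}, we get for both notions of size
\begin{equation}\label{eq:step1}
\sz Z'_{T-t}(\Gamma_t)=\Im(f^+-f^-)+\lambda^{-1}\log\Omega(\hat X)+O(r^{-c}).
\end{equation}

\smallskip\noindent\emph{Step 2: the two ends move rigidly.}
Let $y$ be top. Then $W_s(iy)=iH+O(L\sqrt s)$, so Corollary \ref{cor:high}(i) gives
\[
\Im W_{t_1}(iy)=\Im W_s(iy)+\frac\pi2(t_1-s)+\Im\hat M(iH)+O(L^2/\sqrt s).
\]
Both $W_{t_1}(iy)$ and $W_t(iy)$ equal $ir+O(L\sqrt r)$, and $\ph_U$ moves such points by $O(1/r)$. Apply Corollary \ref{cor:high}(ii) with $z=ir$ to $W_{t_1,t}$ and to $Z'_s$, each of which runs for time at most $3s$. This gives $q(y)=ir+O(L\sqrt r)$ and
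\[
\Im q(y)=\Im W_s(iy)+\frac{\pi t}2+\Im\hat M(iH)+O(r^{-c}).
\]
If $y'$ is bottom, then $q(y')=iH+O(L^2)$ by \eqref{eq:fq}. Corollary \ref{cor:high}(i), applied at $ir$ and at $iH$, now gives
\[
f(y)-f(y')=q(y)-q(y')+\Delta''_{T-t-s}(ir,iH)+O(r^{-c}).
\]
For finite $T$, the times $T-t-s$ and $v$ differ by at most $L$. By the Markov property and Corollary \ref{cor:high}(ii), replacing one by the other changes $\Delta''(ir,iH)$ by $O(L^2/\sqrt s)$. Hence, for all top $y$ and bottom $y'$,
\begin{equation}\label{eq:step2}
\begin{aligned}
\Im(f(y)-f(y'))={}&\frac{\pi t}2+\Im W_s(iy)-\Im q(y')\\
&+\Im\hat M(iH)+R_4+O(r^{-c}).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 3: maximizing.}
By Proposition \ref{prop:shape} and \eqref{eq:fq}, the maximum of $\Im W_s(iy)$ is attained at a top parameter, and the minimum of $\Im q$ is attained at a bottom parameter. Maximizing \eqref{eq:step2} over $y$ and $y'$ therefore gives
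\[
\Im(f^+-f^-)=\frac{\pi t}2+R_1+\Big(H-\min_{\Gamma_t}\Im Z'_s\Big)+\Im\hat M(iH)+R_4+O(r^{-c}).
\]
The curve $\Gamma^*$ has the law of $\Gamma_s$. So Proposition \ref{prop:crude} gives $|M'_s|\le L$ on both $\Gamma_t$ and $\Gamma^*$. Both curves contain the point $\ph_U(0)$, which has height at most $1$. On each curve, the minimum of $\Im Z'_s$ is thus at most $H+L+1$, and it is attained at a point of height at most $2L+1\le s$. By Lemma \ref{lem:forget}, the two minima differ by $O(Hr^{-2})$. Together with \eqref{eq:step1}, this proves the proposition.
\end{proof}

Next we compute the exponential moments of the two terms that involve the scale $r$.

\begin{lemma}\label{lem:moments}
Under \eqref{eq:range}, the variable $R$ is $1.28$-tame and $\ev e^{\lambda R}\ge r^{-C}$. Moreover,
\begin{align}
\ev e^{\lambda R_2}&=\big(1+O(r^{-c})\big)\Big(1-\frac{16}{3\pi^2}\Big)^{-1/2}\Big(\frac rH\Big)^{-6/\pi^2},\label{eq:R2}\\
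\ev e^{\lambda R_4}&=\big(1+O(r^{-c})\big)\Big(\frac{\kappa(T,r)\,r}{4H}\Big)^{2/\pi^2}.\label{eq:R4}
\end{align}
\end{lemma}

\begin{proof}
Let $n=t_1-s\le2r/\pi$, and let $N$ be a standard Gaussian variable. By Jensen's inequality and $\psi(\theta)\le\frac25\theta^2$,
\[
\ev\,\Omega(\hat X)^{6/5}\le\int e^{n\psi(6\theta/5)}\nu(d\theta)\le\ev\exp\Big(\frac25\cdot\frac{36}{25}\cdot\frac8{\pi^2}N^2\Big)<\infty,
\]
since the coefficient of $N^2$ is less than $0.47$. As $\hat M(iH)$ is tame, $R_2$ is $1.28$-tame. The variables $R_1$ and $R_4$ are tame, by Proposition \ref{prop:shape} and Lemma \ref{lem:two} respectively. The variable $R_3\le\sup_{\Gamma^*}|M'_s|$ is $1.28$-tame by Proposition \ref{prop:crude}. By independence, $R$ is $1.28$-tame.

For the lower bound, we have $\ev e^{\lambda R_1}\ge1/\ev e^{-\lambda R_1}\ge r^{-C}$. Also $R_3\ge-1-\Im M'_s(\ph_U(0))$, so $\ev e^{\lambda R_3}\ge e^{-\lambda}$ by Jensen's inequality. Since $\kappa(T,r)\ge c/\sqrt r$, it remains only to prove \eqref{eq:R2} and \eqref{eq:R4}.

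\smallskip\noindent\emph{Proof of \eqref{eq:R2}.}
Shift time by $s$, so that we follow $W_u=W_u(iH)$ for $u\le n$. For $|\theta|\le r^{-2/5}$ let
\[
V^\theta_u=\exp\big(\lambda\Im M^\circ_u(iH)+\theta X_u-u\psi(\theta)\big).
\]
Suppose that $W_u=w$ has height $y\ge H$, and write $k(x)=e^{\lambda\Im g(w-x)}-1$. Since $\lambda\pi/2=2$,
\[
\CA V^\theta=\Big(\int k\,dx-2\Big)-\int_{-1}^1k\,dx+\int_{|x|>1}k(x)\big(e^{\theta g(-x)}-1\big)dx .
\]
By Lemma \ref{lem:slit}(i), we have $\int\Im g(w-x)\,dx=\pi/2$ and
\[
\Im g(w-x)=\frac y{2|w-x|^2}+O(|w-x|^{-3}).
\]
So the three terms satisfy
\begin{gather*}
\int k\,dx-2=\frac{\lambda^2}2\cdot\frac\pi{8y}+O(y^{-2}),\qquad\int_{-1}^1k\,dx=\frac{\lambda y}{|w|^2}+O(y^{-2}),\\
\Big|\int_{|x|>1}k(x)\big(e^{\theta g(-x)}-1\big)dx\Big|\le C|\theta|\int_{|x|>1}\frac{k(x)}{|x|}\,dx\le C|\theta|\frac{\log y}y .
\end{gather*}
In the last step we used $k\le C/y$ for $|x|\le y$, and $\int k\,dx\le C$ for $|x|>y$. Thus
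\begin{equation}\label{eq:drift}
\CA V^\theta=\frac1{\pi y}-\frac{4y}{\pi|w|^2}+O\Big(\frac1{y^2}+r^{-1/3}\Big(\frac1y+\frac1r\Big)\Big).
\end{equation}

Let $B_\theta=\int_0^n\CA V^\theta_u\,du$. By \eqref{eq:drift} and Lemma \ref{lem:one}, the variable $\sup_\theta|B_\theta|$ is tame. By Lemma \ref{lem:one} and \eqref{eq:X}, w.o.p.\ for all $u\le n$,
\[
\Im W_u=H+\pi u/2+O(L),\qquad\Re W_u=O(L\sqrt{1+u}).
\]
On this event, uniformly in $\theta$,
\[
B_\theta=-\frac3\pi\int_0^n\frac{1+O(r^{-c})}{H+\pi u/2}\,du=-\frac6{\pi^2}\log\frac rH+O(r^{-c}).
\]

The process $V^\theta_u\exp(-\int_0^u\CA V^\theta)$ is the stochastic exponential of a martingale whose predictable quadratic variation grows at a bounded rate. So it is a martingale of mean $1$. Multiplying by $e^{n\psi(\theta)}$ and integrating over $\theta$, we get
\begin{equation}\label{eq:ident}
\ev\int e^{\lambda\Im M_n^\circ(iH)+\theta X_n-B_\theta}\,\nu(d\theta)=\int e^{n\psi(\theta)}\nu(d\theta).
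\end{equation}
The inner integral on the left is at most $\exp(\lambda R_2+\sup_\theta|B_\theta|)$, and $R_2$ is $1.28$-tame. So the exceptional event contributes a negligible amount. Up to a negligible error, the left side of \eqref{eq:ident} is therefore $(1+O(r^{-c}))(r/H)^{6/\pi^2}\ev e^{\lambda R_2}$.

By \eqref{eq:psi}, $n\psi(\theta)=\frac{2r}{3\pi}\theta^2+O(r^{-c})$ on the support of $\nu$. So the right side of \eqref{eq:ident} is
\[
\big(1+O(r^{-c})\big)\,\ev e^{8N^2/(3\pi^2)}=\big(1+O(r^{-c})\big)\Big(1-\frac{16}{3\pi^2}\Big)^{-1/2}.
\]

\smallskip\noindent\emph{Proof of \eqref{eq:R4}.}
Apply Lemma \ref{lem:two} to $Z''$ and the points $ir$ and $iH$, with $\zeta=i\lambda$ and $\beta=2/\pi^2$. It gives
\[
\ev\big[e^{\lambda R_4}J_v^\beta\big]=\big(1+O(1/H)\big)J_0^\beta=\big(1+O(r^{-c})\big)\Big(\frac r{4H}\Big)^\beta .
\]
Suppose that $v\le r^3$. By Lemma \ref{lem:one}, w.o.p.\ the two points at time $v$ are within distance $L$ of $i(\pi T/2-H)$ and $i(\pi T/2-r)$ respectively. Since $\pi T/2-r\ge\sqrt r$, this implies
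\[
J_v=\big(1+O(r^{-c})\big)J\Big(\frac{i\pi T}2,\frac{i\pi T}2-ir\Big)=\frac{1+O(r^{-c})}{\kappa(T,r)}.
\]
If $v>r^3$, then $\kappa(T,r)=1+O(1/r)$, and w.o.p.\ $1\le J_v\le J_{r^3}=1+O(1/r)$. So again $J_v=(1+O(r^{-c}))/\kappa(T,r)$. The exceptional event contributes a negligible amount, because $R_4$ is tame and $1\le J_v\le r$.
\end{proof}

\section{The tail of the particle size}\label{sec:tail}

We can now prove the two main results. Recall that $\sz$ stands for either $\diam$ or $2\rad$.

\begin{theorem}\label{thm:tail}
There are $A\in(0,\infty)$ and $c>0$, the same for both notions of size, such that as $r\to\infty$,
\[
\prob(\sz\particle_T>r)=\big(A+O(r^{-c})\big)\Big(1-\frac{r^2}{(\pi T-r)^2}\Big)^{2/\pi^2}r^{-4/\pi^2}e^{-4r/\pi},
\]
uniformly over $T\in(0,\infty]$ with $\pi T/2\ge r+\sqrt r$.
\end{theorem}

\begin{proof}
Let $s\in[r^{1/8},r^{1/4}]$. Use \eqref{eq:mix} with $t_0=2r/\pi+L$, and substitute $x=r-\pi t/2$. Up to a negligible error,
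\[
e^{\lambda r}\,\prob(\sz\particle_T>r)=\int_{-\pi L/2}^r\lambda e^{\lambda x}\,\prob\Big(\sz Z'_{T-t}(\Gamma_t)-\frac{\pi t}2>x\Big)dx .
\]
We compare this with the two integrals
\[
\int_{-\infty}^\infty\lambda e^{\lambda x}\,\prob(R\pm Cr^{-c}>x)\,dx=\big(1+O(r^{-c})\big)\ev e^{\lambda R}.
\]
By Proposition \ref{prop:crude} and Lemma \ref{lem:moments}, the probabilities in all three integrals are at most $1\wedge r^Ce^{-1.28x}$. Since $\lambda<1.28$, for every $k$ there is $K$ such that the range $|x|>K\log r$ contributes $O(r^{-k})$ to each integral. On the range $|x|\le K\log r$, Proposition \ref{prop:split} applies and $e^{\lambda x}$ is at most a power of $r$. So on this range the first integrand lies between the other two, up to a negligible error. As $\ev e^{\lambda R}\ge r^{-C}$, we conclude that
\[
\prob(\sz\particle_T>r)=\big(1+O(r^{-c})\big)e^{-\lambda r}\prod_{j=1}^4\ev e^{\lambda R_j}.
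\]
Substituting \eqref{eq:R2} and \eqref{eq:R4} gives
\begin{equation}\label{eq:almost}
\prob(\sz\particle_T>r)=\big(1+O(r^{-c})\big)A(s)\,\kappa(T,r)^{2/\pi^2}r^{-4/\pi^2}e^{-\lambda r},
\end{equation}
where
\begin{equation}\label{eq:As}
A(s)=\Big(1-\frac{16}{3\pi^2}\Big)^{-1/2}\Big(\frac{\pi s}4\Big)^{4/\pi^2}\,\ev e^{\lambda R_1}\,\ev e^{\lambda R_3}\in(0,\infty).
\end{equation}

The number $A(s)$ depends only on $s$, whereas the left side of \eqref{eq:almost} does not depend on $s$. Given a large $s$, take $r=s^8$ and $T=\infty$. Then \eqref{eq:almost} holds for every $s'\in[s,s^2]$ in place of $s$, so
\[
|\log A(s')-\log A(s)|\le Cs^{-c}\qquad(s\le s'\le s^2).
\]
These errors are summable along the sequence $s,s^2,s^4,\dots$, and hence the same bound holds for all $s'\ge s$. Therefore $A(s)$ converges to some $A\in(0,\infty)$, and $A(s)=A+O(s^{-c})$. Inserting this in \eqref{eq:almost} proves the theorem.
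\end{proof}

\begin{theorem}\label{thm:sup}
With the same constant $A$, and for some $c>0$,
\[
\sup_{0<T<\infty}\prob(\sz\particle_T>r)=\big(A+O(r^{-c})\big)\,r^{-4/\pi^2}e^{-4r/\pi}.
\]
\end{theorem}

\begin{proof}
Let $T'=\frac2\pi(r+2\sqrt r)$. Since $\kappa(T,r)$ increases to $1$ as $T\to\infty$, Theorem \ref{thm:tail} shows that the supremum over $T\ge T'$ has the stated asymptotics. It remains to bound the probability for $T\le T'$.

Write $S_T=\sz Z_T(I)$. Both notions of size are convex functionals of the map $Z_T-Z_T(i)$ on $I$. This map is a martingale closed by $Z_\infty$, and $S_\infty$ is integrable by Theorem \ref{thm:tail}. So $(S_T)_{T\le\infty}$ is a submartingale. For $T\le T'$ we get
\begin{align*}
\prob(S_T>r)&\le\ev(S_T-r+1)^+\le\ev(S_{T'}-r+1)^+\\
&\le\int_{r-1}^{r+L}\prob(S_{T'}>x)\,dx+\ev(S_\infty-r-L)^+ .
\end{align*}
Theorem \ref{thm:tail} applies to both terms, and $\kappa(T',x)\le C/\sqrt r$ in the integral. So the right side is at most $Cr^{-5/\pi^2}e^{-4r/\pi}$, which is of smaller order.
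\end{proof}

In particular, we obtain the exact range of exponential moments, and the best constant in the tightness theorem of \cite{BPT}.

\begin{corollary}
We have $\sup_t\ev e^{a\sz\particle_t}<\infty$ if and only if $a<4/\pi$. Let $M(\eps)$ be the infimum of all $M$ such that $\prob(\sz\particle_t>M)<\eps$ for every $t$. Then, as $\eps\to0$,
\[
M(\eps)=\frac\pi4\log\frac A\eps-\frac1\pi\log\Big(\frac\pi4\log\frac1\eps\Big)+o(1).
\]
\end{corollary}

\begin{proof}
The formula for $M(\eps)$ and the finiteness for $a<4/\pi$ follow from Theorem \ref{thm:sup}. Since $4/\pi^2<1$, Theorem \ref{thm:tail} gives $\ev e^{\lambda\sz\particle_\infty}=\infty$. Theorem \ref{thm:limit} and Fatou's lemma then show that the supremum is infinite for $a\ge4/\pi$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:slit}}\label{app:slit}

\begin{proof}
(i) We have $g(z)\,(z+\ph(z))=-1$. The points $z$ and $\ph(z)$ lie in the same quadrant, so $|z+\ph(z)|\ge|g(z)|\vee|z|$. This gives $|g(z)|\le1\wedge|z|^{-1}$. The second bound follows from the identity $g(z)+\frac1{2z}=-\frac{g(z)^2}{2z}$. The $L^2$ bound follows from the first bound. Finally, $\int(a-z+x)^{-1}dx=i\pi$ for real $a$, and $\rho$ has mass $1/2$. So \eqref{eq:nev} gives $\int g(z-x)\,dx=i\pi/2$.

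(ii) By \eqref{eq:nev},
\begin{equation}\label{eq:img}
\frac{\Im g(z-x)}y=\int\frac{\rho(da)}{|z-x-a|^2}\ge\frac1{2(1+|z-x|)^2}.
\end{equation}
So $p\,\eps(x)\ge c(1+y)^{-2}$ whenever $|x-\Re z|\le\sqrt p\,(1+y)$. On this interval the integrand in (ii) is at least $c(1+y)^{-k-2}$. The part of the interval outside $[-1,1]$ has length at least $\sqrt p\,(1+y)$.

(iii) By (i), at a cost of $O(|\zeta|^2m^{-3})$ we may replace $g(z-x)-g(w-x)$ by $f(x)=\frac1{2(x-z)}-\frac1{2(x-w)}$. Residue calculus gives $\int f^2dx=0$ and
\[
\int|f|^2dx=\frac14\Big(\frac\pi{\Im z}+\frac\pi{\Im w}-2\Re\frac{2\pi i}{z-\bar w}\Big)=\frac{\pi S}4 .
\]
Now use $(\Re[\bar\zeta f])^2=\frac12|\zeta|^2|f|^2+\frac12\Re[\bar\zeta^2f^2]$.

(iv) The continuation is $x+i\sqrt{1-(w-x)^2}$ with the principal square root, and it has positive imaginary part. For the lower bound there are three cases. If $|w|\le\delta/2$, Harnack's inequality gives $\Im\ph_x(w)\ge\frac13\sqrt{1-x^2}\ge\frac13\sqrt\delta$. If $|w|\ge1$, use $\Im\ph_x(w)\ge\Im w$. If $\delta/2\le|w|\le1$, then the set $\{a:|a+x|\le|w|\}$ has $\rho$-mass at least $c|w|^{3/2}$, and $|w-x-a|\le2|w|$ on it. The identity in \eqref{eq:img} then gives
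\[
\Im\ph_x(w)\ge c|w|^{-1/2}\Im w\ge c\sqrt\delta\,\frac{\Im w}{|w|}.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:pin}}\label{app:pin}

\begin{proof}
By reflection we may assume that $u=-x>1$. Put $v=w+u$, so that $h_x(w)=\ph(v)-\ph(u)$. By \eqref{eq:nev},
\[
q:=\frac{h_x(w)}w=1+\int\frac{\rho(da)}{(v-a)(u-a)},\qquad Q:=\frac{\Im h_x(w)}{\Im w}=1+\int\frac{\rho(da)}{|v-a|^2}.
\]

(i) Since $\ph'(u)=1+\int(u-a)^{-2}\rho(da)$, the Cauchy--Schwarz inequality gives $|q|^2\le Q\,\ph'(u)$. This is the claim.

(ii) If $u\ge9/8$, then $\Re v\ge1$, and so $\Re q\ge1$. If $u\ge2$, the same formula gives $\Re q\ge1+cu^{-2}$. If $u<9/8$, write $q=(v+u)/(\ph(v)+\ph(u))$. Here $|v+u|\ge15/8$, while $|\ph(v)|,|\ph(u)|\le3/4$. So $|q|\ge1$.

(iii) We have $\eta=\log^+(|q|/Q)$ and
\[
|q-Q|=\Big|\int\frac{\bar w\,\rho(da)}{(u-a)|v-a|^2}\Big|\le\frac{|w|}{u-1}\,(Q-1).
\]
Since $(Q-1)/Q\le Cu^{-2}$, it follows that
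\[
\eta\le\frac{C|w|}{u^2(u-1)}.
\]
This is bounded when $u-1\ge|w|$. When $u-1<|w|$, we have $|h_x(w)|\le|\ph(v)|+|\ph(u)|\le C|w|^{1/2}$, so $|q|\le C|w|^{-1/2}$. In this case also
\[
Q\ge\frac{\rho([1-|w|,1])}{9|w|^2}\ge c|w|^{-1/2}.
\]
So $\eta\le C$ in all cases. The geometric mean of the two bounds on $\eta$ is $C|w|^{1/2}u^{-1}(u-1)^{-1/2}$, and integrating this over $u>1$ completes the proof.
\end{proof}

\end{document}
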